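\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\Quot}{\mathrm{Quot}_{p(z)}^{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
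\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Degrees of equations for Quot schemes]{Cubic equations for Quot schemes and the degrees of their saturated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Quot scheme of the quotients of $\cO^m_{\PP^n}$ with a given Hilbert polynomial, of Gotzmann number $r$, and its Pl\"ucker embedding in a degree $s\geq r$. We exhibit equations of degree at most three, with integer coefficients, that define it as a scheme over any Noetherian ring. If $s>r$, those of degree at most two are enough. Both bounds are optimal, and the first is new even for Hilbert schemes. We then prove that nothing similar holds for the saturated ideal. There is $\varepsilon>0$ such that, over any field and for every large $n$, some Hilbert scheme of $\PP^n$ needs a generator of degree greater than $2^{\varepsilon n}$ in each of its Pl\"ucker embeddings.
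\end{abstract}

\maketitle

\section*{Introduction}

A Quot scheme is usually given as a closed subscheme of a Grassmannian: a submodule of $\Bbbk[x_0,\dots,x_n]^m$ is replaced by its component in a degree $s$ which is at least the Gotzmann number $r$ of the Hilbert polynomial $p(z)$. Albert, Bertone, Roggero and Seiler used marked bases over quasi-stable modules to obtain a procedure that computes equations for this embedding \cite[Section 10]{ABRS}. They give no bound on the degrees of these equations, and the ideal they construct need not be the saturated one.

More is known for Hilbert schemes, that is, for $m=1$. For $s=r$, Haiman and Sturmfels proved that Bayer's equations of degree $n+1$ define the Hilbert scheme \cite[Theorem 4.4]{HS}. Brachat, Lella, Mourrain and Roggero lowered the degree to $\deg p(z)+2$ in characteristic zero \cite{BLMR}, after Alonso, Brachat and Mourrain had found quadrics for constant $p(z)$ \cite{ABM}. Evain and Roggero showed that linear and quadratic equations suffice for $s>r$ \cite[Theorem B]{ER}, and that they do not always suffice for $s=r$. To our knowledge, no bound independent of the dimension was available for $s=r$. Moreover, it is left open in \cite{BLMR} whether the equations found there always generate the saturated ideal, as they do in the computed examples.

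We settle both problems. After fixing notation (Section \ref{sec:not}), we write down linear, quadratic and cubic forms vanishing on an arbitrary Quot scheme of $\cO_{\PP^n}^m$ (Section \ref{sec:eq}). In Section \ref{sec:def} we prove that \emph{they define it as a scheme for every $s\geq r$, and that the cubics can be omitted for $s>r$} (Theorem \ref{thm:cubics}). The linear and quadratic forms express the conditions on a general colon space used in \cite{ER}, here imposed along a whole flag. The cubics are commutation relations in the spirit of \cite{ABM}. The point is that commutation is needed only once along the flag, at a place where it has degree three.

The second part of the paper concerns the saturated ideal. One would like it to be generated in degree three, or at least by quadrics for $s\gg0$. We show instead that \emph{its generators can have degree exponential in $n$, simultaneously for all $s\geq r$}, already for $m=1$ (Theorem \ref{thm:ideal}). In particular, the answer to the question of \cite{BLMR} is negative.

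In Section \ref{sec:mon} we construct a monomial ideal that has only trivial deformations in non-positive degrees, and whose symmetric algebra has a torsion generator of very large degree. In Section \ref{sec:cones} we consider the Hilbert scheme containing the union of a point and a cone defined by this ideal. In Section \ref{sec:ideal} we lift the torsion generator to an equation of the whole Hilbert scheme. Encoding a counter in binomial relations goes back to Mayr and Meyer \cite{MM}. Triviality of negative tangents is used to control components of Hilbert schemes by Jelisiejew \cite{Jel} and, for cones, by Ramkumar \cite{Ram}.

\section{Notations and Generalities}\label{sec:not}

Until the end of Section \ref{sec:def}, $\Bbbk$ is any Noetherian ring. For a $\Bbbk$-algebra $A$ we set $F=A[x_0,\dots,x_n]^m$, with $x_0<\dots<x_n$. The Hilbert polynomial of a quotient of $\cO^m_{\PP^n}$ has a unique expression
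\begin{equation}\label{eq:gotz}
p(z)=\rho\binom{z+n}{n}+\sum_{i=1}^r\binom{z+a_i-i+1}{a_i},\qquad \rho\geq0,\quad n>a_1\geq\dots\geq a_r\geq0,
\end{equation}
see \cite{Del} or \cite[Section 2]{SSS}. We call $r$ the \emph{Gotzmann number}. It is the number used in \cite{ABRS} when $\rho=0$, and is not larger otherwise. We set $p_0=p$ and $p_{j+1}(z)=p_j(z)-p_j(z-1)$. The expression of $p_j$ on $\PP^{n-j}$ is obtained by keeping $\rho$ and the $a_i\geq j$, and lowering the latter by $j$. Observe that $p(z+1)=\sum_{j=0}^np_j(z)$.

We use three known results over a field.
\begin{itemize}
\item[(R)] The kernel of a quotient with Hilbert polynomial $p(z)$ is $r$-regular \cite{Got,Del}.
\item[(M)] If $s\geq r$, a subspace of $F_s$ of codimension at most $p(s)$ generates a subspace of $F_{s+1}$ of codimension at most $p(s+1)$. This is Macaulay's theorem for modules \cite{Hul}.
\item[(G)] For $m=1$, the restriction of a space of forms to a general hyperplane has codimension at most that of the restriction to $x_0=0$ of the lexicographic segment of the same dimension. This is Green's theorem \cite[Theorem 4.2.12]{BH}.
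\end{itemize}

We also use the following consequences of cohomology and base change. Let $A$ be Noetherian and local, and let $\cQ=\cO^m/\cM$ be flat over $A$, with $\cM$ being $s$-regular on the closed fibre. For $t\geq\max(s-1,0)$, the module $H^0(\cQ(t))$ is a free quotient of $F_t$ of rank $p(t)$. The module $\bigoplus_{t\geq s}H^0(\cM(t))$ is generated in degree $s$ and has linear syzygies. If $x_0$ is a non-zero-divisor on the closed fibre of $\cQ$, then it is one on $\cQ$, and $\cQ/x_0\cQ$ is again flat with $s$-regular kernel.

Let $\Gr_s$ be the Grassmannian of the submodules $M\subseteq F_s$ such that $F_s/M$ is locally free of rank $p(s)$. For $s\geq r$, the assignment $\cQ\mapsto H^0(\cM(s))$ is a closed embedding of the Quot scheme $\Quot$ in $\Gr_s$ (see \cite{Nit}). We write $\Delta(\omega)$ for the linear form in the Pl\"ucker coordinates given by $\omega\in\bigwedge^{p(s)}F_s$.

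Let $(A,\mathfrak m)$ be local and let $\gamma$ be a square matrix of indeterminates of size $n+1$. To pass to \emph{generic coordinates} means to extend scalars to $A[\gamma]_{\mathfrak mA[\gamma]}$ and to change the variables by $\gamma$. This local ring contains $A[\gamma]$, is faithfully flat over $A$, and is Artinian if $A$ is. If $A$ is a field, we denote by $c_j(M)$ the codimension of $M+(x_0,\dots,x_{j-1})F_{s-1}$ in $F_s$, in generic coordinates.

\begin{lemma}\label{lem:green}
Let $A$ be a field, $s\geq\max(r,1)$ and $M\in\Gr_s(A)$. If $c_j(M)\geq p_j(s)$ for $0\leq j\leq n$, then equality holds for every $j$.
\end{lemma}
\begin{proof}
Let $J_l$ be the space of the $l$-th components of those elements of $M$ whose later components vanish. Let $U\subseteq F_s$ be the direct sum of the lexicographic segments of dimensions $\dim J_l$, and let $u_j$ be the number of terms of degree $s$ in $x_j,\dots,x_n$ outside $U$. Iterating (G), we get $c_j(M)\leq\sum_lc_j(J_l)\leq u_j$. Since $U$ is stable, a term of degree $s+1$ with smallest variable $x_j$ is in $\langle U\rangle$ if and only if its quotient by $x_j$ is in $U$. Hence (M) gives $\sum_ju_j\leq p(s+1)=\sum_jp_j(s)$.
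\end{proof}

\section{Linear, quadratic and cubic equations}\label{sec:eq}

We fix $s\geq1$ such that some point of $\Quot$ has an $s$-regular kernel, and set $h_j=p_j(s-1)$. Thus $h_0+\dots+h_n=p(s)$.

\begin{definition}
A \emph{frame} is a family $b_{jl}\in F_{s-1}$, with $0\leq j\leq n$ and $1\leq l\leq h_j$. We set $D=\Delta(\bigwedge_{j,l}x_jb_{jl})$. For $g\in F_s$, we denote by $C_{jl}(g)$ the linear form obtained from $D$ by putting $g$ in the place of $x_jb_{jl}$. For $g\in F_s$ and $f\in F_{s-1}$ we define
\[
B_j(g)=\sum_lC_{jl}(g)\,b_{jl},\qquad R_j(f)=Df-B_j(x_jf).
\]
All these maps are extended linearly over the ring of Pl\"ucker coordinates.
\end{definition}

By Cramer's rule, $Dg\equiv\sum_jx_jB_j(g)$ modulo $M$ at every point $M$ of $\Gr_s$. Consider the following forms, of degrees one, two and three:
\begin{align}
&\Delta(\tau_1\wedge\dots\wedge\tau_{p(s)}),\label{eq:L}\\
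&C_{j'l}\bigl(x_iR_j(f)\bigr),&&j'\geq j,\label{eq:Q}\\
&C_{j'l}\bigl(x_iB_j(x_{i'}R_{j+1}(f))-x_{i'}B_j(x_iR_{j+1}(f))\bigr),&&j'\geq j,\ j<n.\label{eq:C}
\end{align}
In \eqref{eq:L}, the $\tau_i$ are terms, and for some $j$ more than $h_0+\dots+h_j$ of them lie in $(x_0,\dots,x_j)F$. In \eqref{eq:Q} and \eqref{eq:C}, $f$ and the elements of the frame are arbitrary terms.

We apply the substitution $\gamma$ to these forms and collect the coefficients of the monomials in $\gamma$. Together with the Pl\"ucker relations, these coefficients generate an ideal $\mathfrak E_3$. Omitting \eqref{eq:C}, we obtain an ideal $\mathfrak E_2$. Both are defined over $\ZZ$, and $\mathfrak E_i$ is generated in degrees at most $i$. A point over a local ring lies in $V(\mathfrak E_i)$ if and only if it satisfies the corresponding equations in generic coordinates.

\begin{proposition}\label{prop:vanish}
The ideal $\mathfrak E_3$ vanishes on the open subscheme of $\Quot$ where the kernel is $s$-regular.
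\end{proposition}
\begin{proof}
Take a point $\cQ$ over a Noetherian local ring, in generic coordinates. Its restriction $\cQ_j$ to $x_0=\dots=x_{j-1}=0$ is flat, and $x_j$ is a non-zero-divisor on it. With $N_j=H^0(\cQ_j(s-1))$ and $Q_j=H^0(\cQ_j(s))$, we have exact sequences of free modules
\[
0\longrightarrow N_j\xrightarrow{\ x_j\ }Q_j\longrightarrow Q_{j+1}\longrightarrow0,
\]
and $N_j$ is a quotient of $F_{s-1}$ of rank $h_j$. This gives \eqref{eq:L}.

The other forms are polynomial in the frame, so we may take a frame with indeterminate coefficients and localize as above. Then the $b_{jl}$ are a basis of $N_j$, we may normalize $D=1$, and the $C_{j'l}$ with $j'\geq j$ are coordinates on $Q_j$. Now $R_j(f)=0$ in $N_j$, which gives \eqref{eq:Q}. For $f'=R_{j+1}(f)$ we have $x_if'=0$ in $Q_{j+1}$, so $x_if'=x_jB_j(x_if')$ in $Q_j$. Hence $x_j$ annihilates the section $x_iB_j(x_{i'}f')-x_{i'}B_j(x_if')$ of $\cQ_j(s)$, which is therefore zero.
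\end{proof}

\section{The scheme defined by the equations}\label{sec:def}

We recover a point of the Quot scheme from its linear sections, adding one variable at a time. Let $A$ be Noetherian and local, and let $\bar F=A[x_1,\dots,x_n]^m$, seen both inside $F$ and as $F/x_0F$. For $M\in\Gr_s(A)$, let $\bar M$ be its image in $\bar F_s$ and let $K=\{f\in F_{s-1}\mid x_0f\in M\}$. For $g\in\bar M$ there is a unique $\beta(g)\in F_{s-1}/K$ with $g\equiv x_0\beta(g)$ modulo $M$.

\begin{lemma}\label{lem:lift}
Assume that:
\begin{enumerate}[(i)]
\item $\bar M=H^0(\bar\cM(s))$, where $\bar\cM$ is the $(s-1)$-regular kernel of a flat quotient on $\PP^{n-1}_A$ with Hilbert polynomial $p_1$;
\item $x_iK\subseteq M$ for every $i$;
\item $x_i\beta(x_{i'}f)\equiv x_{i'}\beta(x_if)$ modulo $M$, for all $i,i'\geq1$ and $f\in\bar K:=H^0(\bar\cM(s-1))$.
\end{enumerate}
Then $M=H^0(\cM(s))$ for the kernel $\cM$ of a flat quotient with Hilbert polynomial $p$.
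\end{lemma}
\begin{proof}
By (ii) and (iii), $x_ix_{i'}\otimes f\mapsto x_i\beta(x_{i'}f)$ defines a map $A[x_1,\dots,x_n]_2\otimes\bar K\to F_s/M$. It vanishes on the multiples of the linear syzygies of $\bar K$, so by (i) it factors through $\langle\bar M\rangle_{s+1}$. Since $\bar M=\langle\bar K\rangle_s$, this shows that $\beta$ respects the linear syzygies of $\bar M$. Hence $\beta$ extends to an $A[x_1,\dots,x_n]$-linear map $\langle\bar M\rangle\to F/\langle K,M\rangle$ of degree $-1$.

The module $M$ is spanned by $x_0K$ and by elements $g_l-x_0f_l$, where $g_l\in\bar M$ and $f_l$ represents $\beta(g_l)$. Suppose that $\deg f\geq s$ and $x_0f\in\langle M\rangle$. By (ii) we can write
\[
x_0f=x_0f'+\sum P_l(g_l-x_0f_l),\qquad f'\in\langle M\rangle,\quad P_l\in A[x_1,\dots,x_n].
\]
Then $\sum P_lg_l=0$, and $f\equiv-\beta(\sum P_lg_l)=0$ modulo $\langle M\rangle$. So $x_0$ is injective on $(F/\langle M\rangle)_{\geq s}$. By induction and (i), $(F/\langle M\rangle)_t$ is free of rank $p(t)$ for all $t\geq s$, and the statement follows.
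\end{proof}

\begin{theorem}\label{thm:cubics}
Let $\Bbbk$ be a Noetherian ring and $s\geq\max(r,1)$. The ideal $\mathfrak E_3$ defines $\Quot$ as a closed subscheme of the Pl\"ucker space of $\Gr_s$. If $s>r$, so does $\mathfrak E_2$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:vanish}, it is enough to show that a solution $M$ of the equations over an Artinian local ring $A$ belongs to $\Quot$. We pass to generic coordinates. Let $M_j$ be the image of $M$ in $A[x_j,\dots,x_n]_s^m$, let $Q_j$ be the quotient by $M_j$, and let $K_j$ be the kernel of $x_j\colon F_{s-1}\to Q_j$.

\textbf{Step 1.} On the closed fibre, \eqref{eq:L} gives $c_j(M)\geq p_j(s)$, so equality holds by Lemma \ref{lem:green}. Hence there is a frame of terms for which $D$ is a unit. By \eqref{eq:L} again, $C_{j'l}$ vanishes on $(x_0,\dots,x_{j-1})F_{s-1}$ for $j'\geq j$. Thus $Q_j$ is free with coordinates $C_{j'l}$, $j'\geq j$, and $K_j$ is a direct summand of corank $h_j$. On $K_j$ the map $R_j$ is multiplication by $D$. Therefore \eqref{eq:Q} says that $x_iK_j$ vanishes in $Q_j$ for every $i$. This is hypothesis (ii) of Lemma \ref{lem:lift} for $M_j$. If hypothesis (i) holds for $M_j$, then $\bar K\subseteq K_{j+1}$, and \eqref{eq:C} gives hypothesis (iii). Note also that $M_n$ is a point of the Quot scheme of $\PP^0$.

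\textbf{Step 2.} Suppose that $s>r$. We show that (iii) holds without \eqref{eq:C}. By Step 1, $K_0=\{f\mid x_if\in M\text{ for all }i\}$. The same holds on the closed fibre, so the coordinates are generic for $K_0$ too. Moreover
\[
K_0+(x_0,\dots,x_{j-1})F_{s-2}\subseteq K_j .
\]
These inclusions are equalities. For $s\geq2$ this follows from Lemma \ref{lem:green} in degree $s-1$ and Nakayama's lemma, while for $s=1$ we have $r=0$ and all the $h_j$ are equal. So every $f\in K_{j+1}$ is congruent to some $x_jf'$ modulo $K_j$. Then $\beta(x_if)=x_if'$, and (iii) is clear. By (R) and Lemma \ref{lem:lift}, descending induction on $j$ shows that $M=M_0$ belongs to $\Quot$.

\textbf{Step 3.} Suppose that $s=r$, and put $a=a_r$. For $j>a$, the Gotzmann number of $p_j$ is at most $s-1$. So the same induction, now using \eqref{eq:C}, shows that $M_a$ defines a flat quotient with Hilbert polynomial $p_a$. If $a=0$, we are done.

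Otherwise, let $\cQ$ be the sheaf associated with $F/\langle M\rangle$ over the original ring $A$, and let $\cQ'$ be its closed fibre. The $a$-th difference of the Hilbert polynomial of $\cQ'$ is $p_a$. Any Hilbert polynomial of a quotient of $\cO^m$ with this property contains all the summands of \eqref{eq:gotz}, so it is at least $p(z)$ for $z\gg0$. Together with (M), this shows that $\cQ'$ has Hilbert polynomial $p$. Applied to the quotients of $\cQ'$, it also shows that $\cQ'$ has no non-zero subsheaf of dimension less than $a$.

A composition series of $A$, of length $\lambda$, induces a filtration of $\cQ$ with successive quotients $\cQ'/\mathcal K_i$, $1\leq i\leq\lambda$. The generic forms $x_0,\dots,x_{a-1}$ are successively non-zero-divisors on each of these sheaves. Hence the Hilbert polynomial of the restriction of $\cQ$, computed with lengths, is $\lambda p_a$ minus the sum of the $a$-th differences of the Hilbert polynomials of the $\mathcal K_i$. Since the restriction is flat, this polynomial equals $\lambda p_a$. Thus $\dim\mathcal K_i<a$, so $\mathcal K_i=0$ for every $i$, and $\cQ$ is flat. Finally, $M$ is contained in the degree $s$ part of the kernel, and both are direct summands of the same rank.
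\end{proof}

As in \cite{ABRS,ER}, a bound on the regularity allows a smaller Grassmannian.

\begin{corollary}
For $0\leq\ell<s$, the locus of $\Quot$ where the kernel is $\ell$-regular, if non-empty, is an open subscheme of $V(\mathfrak E_2)\subseteq\Gr_s$, also when $s\leq r$.
\end{corollary}
\begin{proof}
This locus maps to $V(\mathfrak E_2)$ by a monomorphism. Take an Artinian point of $V(\mathfrak E_2)$ whose closed point is in the locus. The conclusions of Lemma \ref{lem:green} and of (R) needed in Steps 1 and 2 hold by regularity, so the whole point lies in the locus. Thus the monomorphism is \'etale, hence an open embedding.
\end{proof}

Degree two is needed for $s>r$, since the Hilbert scheme of one point in $\PP^1$ is a rational normal curve in $\Gr_s=\PP^s$. That degree two can fail for $s=r$ was discovered in \cite{ER}. For completeness, we give a short verification valid over every field.

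\begin{example}
Let $n\geq2$, let $x,y,w$ be three of the variables, and consider the Hilbert scheme containing $(x^2,xy)$, for which $r=2$. With $f=x+\lambda y+\mu w$, its affine cone contains
\[
a\,(fx\wedge fy)+b\,(fx\wedge fw)+c\,(fy\wedge fw).
\]
Evaluate at this vector a quadric containing the Hilbert scheme, with polar form $\langle\,,\rangle$. Set $v_1=x^2\wedge xw$, $v_2=x^2\wedge yw$ and $v_3=xy\wedge xw$. The coefficients of $bc$, $b^2\lambda$ and $ab\mu$ are
\[
\langle v_1,v_3\rangle,\qquad\langle v_1,v_2+v_3\rangle,\qquad\langle x^2\wedge xy,x^2\wedge w^2\rangle+\langle v_1,v_2-v_3\rangle .
\]
They all vanish, so the quadric vanishes at $\langle x^2,xy+\epsilon w^2\rangle$, where $\epsilon^2=0$. This is not a point of the Hilbert scheme: the ideal it generates contains $\epsilon xw^2$, although $xw^2\notin(x^2,xy)$.
\end{example}

\section{A monomial ideal and its symmetric algebra}\label{sec:mon}

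From now on $m=1$ and $\Bbbk$ is a field. Degrees of minimal generators do not change under field extensions, so we assume that $\Bbbk$ is algebraically closed.

We fix an integer $c\geq1$ and first construct a system of linear inequalities. In $\ZZ^{c+6}$, with basis $e_0,\dots,e_{c+5}$, let $K=(1,2,4,\dots,2^c,1,1,1,1,1)$. The points $-e_i$ and $K+e_i$ are called \emph{gates}, and $\Gamma$ is their set. They all lie outside the box $0\leq o\leq K$. We use the coordinates
\[
\lambda_j(o)=o_j-\sum_{i<j}o_i\quad(j\leq c),\qquad\lambda_j(o)=o_j\quad(j>c).
\]
Since $\lambda_j(K)=1$, the values of $\lambda_j$ on $\Gamma$ lie in $\{-1,0,1,2\}$. We set $\Gamma_{j,v}=\{q\in\Gamma\mid\lambda_j(q)=v\}$.

The set $\cA$ of \emph{types} is the disjoint union of the following \emph{groups}:
\begin{itemize}
\item for $0\leq j\leq c$, a \emph{counter} of capacity $2^j$, with types $(j,\epsilon)$;
\item for $\sigma\in\{1,2\}$ and $1\leq a\leq5$, a \emph{control} $(\sigma,a)$ of capacity $1$, with types $(\sigma,a,q,\epsilon)$, where the \emph{state} $q$ belongs to $\{+,-\}\cup\Gamma$.
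\end{itemize}
In both cases $\epsilon\in\{0,1\}$ is the \emph{bit} of the type. The sum of the capacities is $k:=2^{c+1}+9$.

We think of $b\in\ZZ^\cA$ as a distribution of tokens, and set $b(T)=\sum_{\alpha\in T}b_\alpha$. Let $n_{\sigma a}(Q)$ be the number of tokens of the control $(\sigma,a)$ with state in $Q$. Let $o^\sigma(b)\in\ZZ^{c+6}$ list the numbers of tokens with bit $1$ in the $c+1$ counters and in the five controls $(3-\sigma,a)$.

\begin{definition}
A vector $b\in\ZZ^\cA$, possibly with negative entries, is \emph{feasible} if $b(\cA)=k$ and:
\begin{enumerate}[(1)]
\item the number of tokens in each group is at most its capacity;
\item $n_{\sigma a}(+)+n_{\sigma a'}(-)\leq1$ and $n_{\sigma a}(q)+n_{\sigma a'}(\Gamma\setminus\{q\})\leq1$, for all $\sigma$, $a\neq a'$ and $q\in\Gamma$;
\item $\pm(\lambda_j(o^\sigma)-v)+\sum_{a\in H}n_{\sigma a}(\Gamma_{j,v})\leq3$, for both signs, all $\sigma$ and $j$, all $v\in\{-1,0,1,2\}$ and all $H\subset\{1,\dots,5\}$ with $|H|=3$;
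\item $b_\alpha\leq k$ for every $\alpha$; each of these inequalities is listed twice.
\end{enumerate}
A \emph{move} changes the type of one token and takes a feasible vector to a feasible vector.
\end{definition}

Equality holds in (1), so a move takes place inside one group. These equalities also let us replace, in (3), a negatively counted bit $1$ by a positively counted bit $0$. After this, every inequality reads $b(T)\leq w_T$ for a subset $T\subseteq\cA$. We let $T$ range over the resulting list, with repetitions, and define
\[
R=\Bbbk[x_T,x'_T],\qquad I=\sum_{\alpha\in\cA}\ \prod_{T\ni\alpha}(x_T,x_T').
\]
The number $\nu$ of variables of $R$ is an increasing affine function of $c$. We call $\{x_T,x_T'\}$ a \emph{block}. A generator of type $\alpha$ is a product of one variable from each block $T\ni\alpha$. By (4), every type has two blocks of its own, so these generators are minimal. The ideal $I$ is radical and its minimal primes are generated by blocks. It is an expansion in the sense of \cite{BaH}; see \cite{ABHL} for related rigidity criteria.

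\begin{lemma}\label{lem:rigid}
In degrees $\leq0$, the module $\Hom_R(I,R/I)$ is spanned by the partial derivatives $\partial_x$ and by their products with variables.
\end{lemma}
\begin{proof}
It suffices to consider a non-zero multigraded map $\varphi$. It has the form $\varphi(u)=c_u\,m_1u/m_2$ on the generators, with $m_1,m_2$ coprime terms and $\deg m_1\leq\deg m_2$. Choose $u$ with $\varphi(u)\neq0$, and a minimal prime $\mathfrak p$ of $I$ not containing $m_1u/m_2$. Then $m_2\neq1$ divides $u$.

Let $x$ divide $m_2$, and let $x'$ be the other variable of its block. The generator $ux'/x$ is not divisible by $m_2$, so $\varphi$ vanishes on it, and $x'\varphi(u)=0$. Thus $x'\in\mathfrak p$, and hence $x\in\mathfrak p$. If $\deg m_2\geq2$, then $u\in\mathfrak p^2R_{\mathfrak p}=\mathfrak pI_{\mathfrak p}$, so $\varphi(u)$ vanishes at $\mathfrak p$, a contradiction. Hence $m_2=x$, and $m_1$ is $1$ or a variable outside the block of $x$.

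Let $u'$ be another generator divisible by $x$. The term $m_1\operatorname{lcm}(u,u')/x$ misses the block of $x$, so it is not divisible by a generator of the type of $u$ or $u'$. It also misses one of the two private blocks of every other type. So it is not in $I$, and the syzygy between $u$ and $u'$ gives $c_u=c_{u'}$. Therefore $\varphi=c_um_1\partial_x$.
\end{proof}

Let $\cS=\Sym_R(I)$. It is the quotient of $R[y_u]$, with one variable for each generator $u$, by the binomials $m_1y_u-m_2y_{u'}$ such that $m_1u=m_2u'$. We grade it by the degree in the $y_u$, and denote by $\tau$ the ideal of the elements annihilated by a power of every $y_u$.

A monomial $m_0y_{u_1}\cdots y_{u_l}$ has a distribution, which counts the types of the $u_i$. It also has a \emph{weight}, which lists the degrees of $m_0u_1\cdots u_l$ in the blocks. Both $\cS$ and $\tau$ are graded by weight. In degree $k$ and weight $w=(w_T)$ the distributions are feasible. A relation changes the distribution by at most one move. Conversely, every move between non-negative vectors is realized by a relation.

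For $b\geq0$ feasible, let $\pi(b)$ be the monomial with distribution $b$ and weight $w$ that involves no $x_T'$, either directly or through the $u_i$. For signs $q_1,q_2$, let $b^{q_1q_2}$ be the vector in which all bits are $0$ and all controls $(\sigma,a)$ are in state $q_\sigma$. We define
\[
\theta=\pi(b^{++})-\pi(b^{+-})-\pi(b^{-+})+\pi(b^{--})\in\cS_k.
\]

\begin{lemma}\label{lem:torsion}
We have $y_u\theta=0$ for every generator $u$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the type of $u$, and $\alpha'$ the type obtained by changing its bit. By symmetry we may assume that the group of $\alpha$ is recorded by a coordinate $i$ of $o^1$. It suffices to prove that $y_u\pi(b^{+q})=y_u\pi(b^{-q})$ for both signs $q$. Let $o^*=K$ if the bit of $\alpha$ is $0$, and $o^*=0$ otherwise.

As long as no control $(\sigma,a)$ is in a gate state, the inequalities (3) for $\sigma$ only require $-1\leq\lambda_j(o^\sigma)\leq2$. So the bits of the controls can be changed freely. Suppose that $\lambda_0,\dots,\lambda_c\in\{0,1\}$, and that $\lambda_j$ is the last one equal to $0$. Raising $o_j$ by one turns $\lambda_j$ into $1$ and $\lambda_{j+1},\dots,\lambda_c$ into $0$, and stays in the box. Counting in binary in this way, we connect $b^{\pm q}$ through non-negative vectors to the vector $b^\pm$ which has $o^1=o^*$ and is otherwise unchanged. Hence $\pi(b^{\pm q})=\pi(b^\pm)$.

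The vectors $b^\pm+e_{\alpha'}-e_\alpha$ are feasible, and their $o^1$ is the gate $K+e_i$ or $-e_i$. They are connected by ten moves: the five controls $(1,a)$ pass one at a time from $+$ to this gate, and then one at a time to $-$.

Let $u'$ be the generator of type $\alpha'$ that agrees with $u$ on the common blocks and uses $x_T$ on the others. In $y_u\pi(b^+)$, exchange $y_u$ for $y_{u'}$ and then perform the ten moves. Outside $y_{u'}$, a variable $x'_T$ can occur only if $\alpha\in T$ and $\alpha'\notin T$. No such $T$ contains a type $(1,a,-,0)$. So at the end the five new factors involve no $x_T'$. Exchanging $y_{u'}$ back for $y_u$ gives $y_u\pi(b^-)$.
\end{proof}

\begin{lemma}\label{lem:large}
The element $\theta$ is not in the ideal generated by the elements of $\tau$ of degree at most $k-11$.
\end{lemma}
\begin{proof}
Call a feasible vector \emph{blocked} if it is non-negative outside the control $(2,1)$ and neither $o^1$ nor $o^2$ is a gate. For such a vector, consider the four controls $(\sigma,2),\dots,(\sigma,5)$. If three of them were in gate states, these states would coincide by (2), and would equal $o^\sigma$ by (3). So at least two of them have a sign as their state, and these signs agree by (2). A move between blocked vectors preserves this common sign.

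Let $\chi(b)=1$ if the sign is $+$ for both values of $\sigma$, and $\chi(b)=0$ otherwise. Non-negative feasible vectors are blocked. Thus $\chi$ defines a linear form on the component of $\cS$ of degree $k$ and weight $w$, and $\chi(\theta)=1$.

Let $\theta'\in\tau$ be homogeneous for degree and weight, of degree at most $k-11$. Let $\mu$ be a monomial such that $\mu\theta'$ has degree $k$ and weight $w$. We must show that $\chi(\mu\theta')=0$. There are only ten controls, so $\mu$ has a factor of a counter type $(j,\epsilon)$. Take a generator $u$ of type $\alpha=(2,1,+,\epsilon)$, and $N$ with $y_u^N\theta'=0$. In the polynomial ring, $y_u^N\mu\theta'$ is then a linear combination of monomial multiples of the defining binomials, all of them divisible by $\mu$.

The monomials involved have distributions $b+Ne_\alpha$, where $b$ is feasible, non-negative outside $\alpha$, and satisfies $b_{(j,\epsilon)}\geq1$. For such a $b$, the vector $o^2$ lies in the box. If $\epsilon=1$, then $o^1\leq K$ and $o^1_j>0$. If $\epsilon=0$, then $o^1\geq0$ and $o^1_j<K_j$. In both cases $b$ is blocked. So $\chi(b)$ takes the same value on the two monomials of each binomial, and $\chi(\mu\theta')=0$.
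\end{proof}

\section{Pl\"ucker coordinates of cones and of their linear sections}\label{sec:cones}

Fix $e$ with $\nu\leq e\leq2\nu$, and set $[e]=\{1,\dots,e\}$ and $n=\nu+e+1$. Every large $n$ arises in this way from some $c$. For $J\subseteq[e]$ we set
\[
S'=R[z_1,z_2],\qquad S_J=S'[t_j\mid j\in J],\qquad Z_J=\Proj(S_J/IS_J).
\]
Let $\cN_{J,i}$ be the set of the terms of degree $i$ of $S_J$ outside $IS_J$. We omit the index $J$ when $J=[e]$. Let $\varrho_j$ be the Gotzmann number of $Z_J$ for $|J|=j$. Since $I$ has no linear generators, $2\leq\varrho_0\leq\varrho_1\leq\cdots$.

Let $X$ be the Hilbert scheme of $\PP^n$ whose Hilbert polynomial is that of $Z$ plus one. Its Gotzmann number is $r=\varrho_e+1$. We fix any $s\geq r$, denote by $\mathfrak D$ the saturated ideal of $X$ in the Pl\"ucker space of $\Gr_s$, and set
\[
d_0=\varrho_1,\qquad d=s-e-2 .
\]

\begin{lemma}\label{lem:growth}
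Let $C$ be a positive integer. If $c$ is large enough, then $d_0^{\,\nu^C}\leq r$, $\varrho_C\leq\sqrt r$ and $d\geq\max(\varrho_{e-1},s/2)$.
\end{lemma}
\begin{proof}
For $|J|=j$, let $L_j(i)$ be the sum of the first $\min(\varrho_j,i+1)$ summands in the expression \eqref{eq:gotz} for $Z_J$, evaluated at $i$. This is the Hilbert function of the saturated lexicographic quotient. By Macaulay's theorem, the Hilbert function of $Z_J$ is $L_j+\delta_j$ with $\delta_j\geq0$. We have $\delta_j(1)\geq1$, because $Z_J$ is non-degenerate of codimension at least two. Taking a cone replaces a Hilbert function by its partial sums, so
\[
\delta_{j+1}(i)=\sum_{i'\leq i}\delta_j(i')\quad(i<\varrho_j),\qquad\varrho_{j+1}-\varrho_j=\sum_{i\geq0}\delta_j(i).
\]
Hence $\varrho_{j+4}-\varrho_{j+3}\geq\delta_{j+3}(\varrho_j-1)\geq\binom{\varrho_j}{2}$. In particular $\varrho_{j+4}\geq\varrho_j^{3/2}$. As $e\geq\nu$, these two inequalities give all the claims.
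\end{proof}

We assume from now on that $c$ is large. For a family $W$ in $X$, let $W_J$ be its section by $t_j=0$, $j\notin J$. Let $U\subseteq X$ be the open set where $t_j$ is a non-zero-divisor on the fibres of $W_J$ whenever $j\in J$. The translates of $U$ under $\mathrm{GL}_{n+1}$ cover $X$, and this connected group preserves the closure of each associated point of $X$. So $U$ contains all the associated points, and \emph{a form vanishing on $U$ belongs to $\mathfrak D$}.

Over $U$ all the $W_J$ are flat. The modules $H^0(\cO_{W_J}(i))$ are locally free and commute with base change, and the higher cohomology vanishes, in the following ranges: $i\geq\varrho_{|J|}$ if $J\neq[e]$, and $i\geq d$ if $J=[e]$. The first case is (R). In the second, (R) for a hyperplane section shows that, on the fibres, $H^q(\cO_W(i))\to H^q(\cO_W(i+1))$ is injective for $q\geq1$ and $i\geq\varrho_{e-1}$.

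In these ranges, let $E_{J,i}$ be the exterior power of $(S_J)_i$ whose exponent is the rank of $H^0(\cO_{W_J}(i))$. A \emph{based point} is a point $W\in U(A)$, with $A$ Noetherian, together with bases of these modules for $i\leq s$. At a based point, each $\omega\in E_{J,i}$ has a value $\Delta_{J,i}(\omega)\in A$, given by a determinant. The ring of Pl\"ucker coordinates of $\Gr_s$ is $\Sym(E_s)$.

For $J\neq[e]$ the exponent is $|\cN_{J,i}|$, and we let $\ev\colon E_{J,i}\to\Bbbk$ be the coefficient of $\bigwedge\cN_{J,i}$. For $J=[e]$ the exponent is $|\cN_i|+1$, and we define $\psi_i\colon E_i\to I=\cS_1$ by
\[
\psi_i\Bigl(\bigwedge\cN_i\wedge f\Bigr)=f|_{z=t=1}\qquad\text{for the terms }f\in(IS)_i,
\]
and by zero on the wedges containing at least two terms of $IS$. It extends to a graded ring homomorphism $\psi_i\colon\Sym(E_i)\to\cS$.

\begin{lemma}\label{lem:psi}
We have $\psi_s(\mathfrak D)\subseteq\tau$.
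\end{lemma}
\begin{proof}
Let $A=\cS/(y_u-1)$. The map $R\to A$ and the values $z=t=1$ give a section of $\PP^n_A$. The surjection $I\otimes_RA\to A$ gives a surjection from the ideal sheaf of $Z_A$ onto the structure sheaf of this section. Its kernel defines a point $W\in X(A)$, since $\cO_W$ is an extension of $\cO_{Z_A}$ by $A$. The Pl\"ucker coordinates of $W$ are given by $\psi_s$. So a homogeneous element of $\psi_s(\mathfrak D)$ vanishes in $A$, and is annihilated by a power of $y_u$.
\end{proof}

Our aim is now to show that $\theta\in\psi_s(\mathfrak D)$. The next lemma allows us to use Pl\"ucker coordinates of linear sections as coefficients, without raising the degree. Let $\cP$ be the symmetric algebra on the direct sum of the spaces $E_{J,d_0}$, $|J|\leq1$, and $E_{\emptyset,i}$, $d_0<i\leq d$. We extend $\ev$ to a homomorphism $\cP\to\Bbbk$.

\begin{lemma}\label{lem:absorb}
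Fix a positive integer $C$, and let $c$ be large enough. Suppose that $G\in\Sym^k(E_d)\otimes\cP$ vanishes at all based points. Suppose also that it has degree at most $s^C$ in each $E_{J,d_0}$, and at most one in each $E_{\emptyset,i}$ with $i>d_0$. Then $(\psi_d\otimes\ev)(G)\in\psi_s(\mathfrak D_k)$.
\end{lemma}
\begin{proof}
For $j\in J$, consider the bilinear map
\[
E_{J,i-1}\times E_{J\setminus\{j\},i}\longrightarrow E_{J,i},\qquad(\omega,\omega')\longmapsto t_j\omega\wedge\omega',
\]
where $t_j$ multiplies every factor of $\omega$. By the exact sequence of the hyperplane section, the value of the image at a based point is the product of the two values, up to a unit independent of $\omega$ and $\omega'$. Up to sign, the map is also compatible with $\psi$ and $\ev$. We say that it \emph{splits} $E_{J,i}$ into two factors.

We split $E_s$ into $E_d$ and $e+2$ factors $E_{[e]\setminus\{j\},i}$, with $i>d$ and a free choice of $j$ each time. We split one of these until $E_{\{1\},i}$ appears, and split that in turn to obtain all the $E_{\emptyset,i'}$ with $d_0<i'\leq d$.

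We assign the other $e+1$ factors to the sets $J$ with $|J|\leq1$. For each of them, choose a chain $J=J_0\subset\dots\subset J_{C+1}\subseteq[e]\setminus\{j\}$ with steps of one element, and split until $E_{J_{C+1},i}$ appears. Repeated splitting of $E_{J_l,i'}$ gives the factors $E_{J_{l-1},i''}$ for all $\varrho_{C+2}<i''\leq i'$. By Lemma \ref{lem:growth}, we obtain at least
\[
\binom{d-\varrho_{C+2}}{C+1}\geq s^C
\]
factors $E_{J,i'}$ with $i'\geq d_0$. We map $E_{J,d_0}$ to each of them by multiplying by $z_1^{i'-d_0}$ and taking the wedge with the terms of $\cN_{J,i'}\setminus z_1^{i'-d_0}\cN_{J,d_0}$. This preserves $\ev$ up to sign, and multiplies all values by a common element of $A$. In all unused factors we insert $\bigwedge\cN$.

We have built a linear map $\mu\colon E_d\otimes V\to E_s$, where $V$ is the tensor product of $s^C$ copies of each $E_{J,d_0}$ and one copy of each $E_{\emptyset,i}$, $d_0<i\leq d$. It satisfies $\psi_s\mu=\pm\psi_d\otimes\ev$, and at a based point it multiplies values up to a common factor.

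Rescaling the bases, we see that each multihomogeneous component of $G$ vanishes at all based points. After multiplication by powers of the elements $\bigwedge\cN$, such a component is the image of an element of $\Sym^k(E_d\otimes V)$. Applying $\mu$ to this element gives a form of degree $k$ that vanishes on $U$. The sum of these forms, with suitable signs, is as required.
\end{proof}

\section{Generators of the saturated ideal}\label{sec:ideal}

The idea is that a point of $X$ whose section $W_\emptyset$ is close to $Z_\emptyset$ should be, in suitable coordinates, the union of $Z$ and a point. There $\theta$ gives an equation. We know nothing about the other components of $X$, so we multiply this equation by a function of the linear sections that annihilates it on them. We must keep track of degrees in order to apply Lemma \ref{lem:absorb}. All constants implied by $O(1)$ are absolute.

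Let $B=S'/IS'$. It has depth at least two, so $B=\bigoplus_iH^0(\cO_{Z_\emptyset}(i))$. By Lemma \ref{lem:rigid}, $\Hom_{S'}(IS',B)$ is spanned in degree $0$ by infinitesimal changes of coordinates and in degree $-1$ by the $\partial_x$, where $x$ is a variable of $R$. It vanishes in degrees $\leq-2$. We write $\eta(f)$ for the image of a polynomial $f$ under a linear substitution $\eta$.

\begin{lemma}\label{lem:coord}
Let $\Lambda_0=\Sym(E_{\emptyset,d_0})$. There are a ring $\Lambda=\Lambda_0[T]/(\Phi)$ with $\Phi$ monic in $T$, an extension $\ev\colon\Lambda\to\Bbbk$, an element $g_0\in\Lambda$, and a linear substitution $\eta$ of $S'$ with coefficients in $\Lambda$, such that:
\begin{enumerate}[(i)]
\item $\Phi$, $g_0$ and the entries of $\eta$ are given by polynomials of degree at most $s$;
\item $\det\eta$ divides $g_0$, $\ev(g_0)\neq0$, and $\ev(\eta)$ is a scalar matrix;
\item for every based point and every extension of $\Lambda_0\to A$ to $\Lambda$, the degree $d_0$ part $M$ of the ideal of $W_\emptyset$ satisfies
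\begin{equation}\label{eq:close}
g_0M\subseteq\eta\bigl((IS'_A)_{d_0}\bigr),\qquad g_0\,\eta\bigl((IS'_A)_{d_0}\bigr)\subseteq M.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\dim S'_{d_0}\leq(d_0+1)^{\nu+1}$, and let $H$ be the Hilbert scheme containing $Z_\emptyset$, embedded in degree $d_0$. Let $\Delta_0$ be the Pl\"ucker coordinate of $\cN_{\emptyset,d_0}$, and let $\Delta_1,\dots,\Delta_L$, $L\leq N^2$, be those obtained from it by changing one term. The $y_i=\Delta_i/\Delta_0$ are affine coordinates on the Grassmannian. We number them so that $y_1,\dots,y_l$ are coordinates on the tangent space of $H$ at $Z_\emptyset$.

For a matrix $\eta$, let $P(\eta)$ be the Pl\"ucker vector of $\eta((IS')_{d_0})$. Its entries are homogeneous of the same degree, at most $Nd_0$, in $\eta$. The tangent space is spanned by changes of coordinates. So $l\leq(\nu+2)^2$, and there is an affine space $\Sigma$ of matrices such that $\eta\mapsto(P_i(\eta)/P_0(\eta))_{1\leq i\leq l}$ is \'etale at $\mathrm{Id}\in\Sigma$.

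On the Grassmannian, the product of any Pl\"ucker coordinate with $\Delta_0^{N-1}$ is a form in $\Delta_0,\dots,\Delta_L$. Set $q_i=\Delta_i$ for $1\leq i\leq l$. By Theorem \ref{thm:cubics}, there are forms $q_{l+1},\dots,q_L$ of degree $3N$ in $\Delta_0,\dots,\Delta_L$, vanishing on $H$, such that the Jacobian of $q=(q_1,\dots,q_L)$ with respect to $\Delta_1,\dots,\Delta_L$ is invertible at $Z_\emptyset$.

The vectors $V=P_0(\eta)\Delta$ and $V'=\Delta_0P(\eta)$ have the same entry of index $0$. Divided differences give
\[
q(V)-q(V')=\mathcal J\cdot(V_i-V_i')_{1\leq i\leq L},
\]
where the polynomial matrix $\mathcal J$ is the Jacobian when $V=V'$. Suppose that $\Delta$ comes from a point of $H$ and that
\begin{equation}\label{eq:norm}
V_i=V'_i\qquad(1\leq i\leq l).
\end{equation}
Then $\det\mathcal J$ annihilates $V_i-V_i'$ for all $i\leq L$. Up to signs, $\Delta_0,\dots,\Delta_L$ are the coefficients of the elements of $M$ given by Cramer's rule, and the span of these elements contains $\Delta_0M$. The same holds for $P(\eta)$ and $\eta((IS'_A)_{d_0})$. So \eqref{eq:close} holds with $g_0=\Delta_0P_0(\eta)\det\eta\,\det\mathcal J$.

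It remains to solve \eqref{eq:norm}, which we do by Kronecker's method (see \cite{GLS}). By B\'ezout's inequality, the graph of $\Sigma\dashrightarrow\mathbb A^l$ has degree at most $(Nd_0+1)^l$. Its function field is finite and separable over $\Bbbk(y_1,\dots,y_l)$. Let $\ell=\sum\ell_a\eta_a$ be a linear form in the entries of $\eta$, with indeterminate coefficients. Its irreducible equation $\Psi(\ell_a,T,y)$ has degree at most $(Nd_0+1)^l$ in $(T,y)$. Differentiating with respect to $\ell_a$ gives $\eta_a\,\partial_T\Psi=-\partial_{\ell_a}\Psi$ on the graph.

Give the $\ell_a$ general values, so that $\ell$ is a primitive element and $\partial_T\Psi\neq0$. Substitute $y_i=\Delta_i/\Delta_0$, clear denominators, and multiply $T$ by the leading coefficient. We obtain a domain $\Lambda=\Lambda_0[T]/(\Phi)$ and a matrix over $\Lambda$ that is a non-zero scalar multiple of $\eta$. By homogeneity it satisfies \eqref{eq:norm}, and we take it as our $\eta$. All the degrees are at most $d_0^{\,\nu^{O(1)}}$, hence at most $s$ by Lemma \ref{lem:growth}.

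Finally, a general $\eta_0\in\Sigma$ gives a $\Bbbk$-point of $\Lambda$ above any non-zero multiple of $P(\eta_0)$. At this point $g_0\neq0$ and $\eta$ is proportional to $\eta_0$. Conditions (i) and (iii) are preserved by linear changes of the variables of $S'$, and the change by $\eta_0^{-1}$ gives (ii).
\end{proof}

We extend $\eta$ to $S$ by fixing the $t_j$, and correct it by a translation. For each variable $x$ of $R$, choose a generator $u$ divisible by $x$, and set $f_x=uz_1^{d_0-\deg u}$. Let
\[
a_j=\Delta_{\{j\},d_0}\Bigl(\bigwedge\eta(\cN_{\{j\},d_0})\Bigr),
\]
and let $a_{jx}$ be obtained from $a_j$ by putting $\eta(f_x)$ in the place of $\eta(t_jf_x/x)$. We set $a_{jz_1}=a_{jz_2}=0$ and $\delta=a_1\cdots a_e$. The substitution $\xi$ fixes the $t_j$, and is defined on the variables of $S'$ by
\[
\xi(x)=\delta\,\eta(x)-\sum_{j=1}^e\Bigl(\prod_{l\neq j}a_l\Bigr)a_{jx}t_j.
\]
We also set
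\[
g=\delta^{d_0+\nu+2}g_0,\qquad\kappa=\prod_{i=0}^d\Delta_{\emptyset,\max(i,d_0)}\Bigl(\bigwedge\cN_{\emptyset,\max(i,d_0)}\Bigr).
\]
For $f\in I$ homogeneous of degree at most $d$, let $D(f)=\Delta_d\bigl(\bigwedge\cN_d\wedge t_1^{d-\deg f}\xi(f)\bigr)$. Writing $\theta=\sum\pm m_0y_{u_1}\cdots y_{u_k}$, we define
\[
\Theta=\sum\pm D(m_0u_1)D(u_2)\cdots D(u_k).
\]
This makes sense, since $\deg(m_0u_1)\leq\sum w_T=O(\nu k)$, which is less than $d$ by Lemma \ref{lem:growth}.

\begin{proposition}\label{prop:lift}
There is $N\leq s^{O(1)}$ such that $\kappa g^N\Theta=0$ at every based point, for every extension of $\Lambda_0\to A$ to $\Lambda$.
\end{proposition}
\begin{proof}
Throughout, $N$ denotes an exponent bounded by $s^{O(1)}$, which may change from line to line but depends neither on the point nor on the polynomials considered. An element is \emph{negligible} if it is annihilated by $g^N$. The inductions below have at most $s+1$ steps and the exponents of the steps are added, so the bound is preserved.

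\textbf{Step 1. The section $W_\emptyset$.} Let $\zeta$ be $\eta$ or $\delta\eta$. Then $\det\zeta$ divides $g$, and \eqref{eq:close} holds for $\zeta$ and $g$. We claim:
\begin{enumerate}[(a)]
\item $g^i(S'_A)_i\subseteq\zeta((S'_A)_i)$;
\item $g^{d_0+1}\zeta(f)$ vanishes on $W_\emptyset$ for all $f\in IS'$;
\item if $f\in(S'_A)_i$, $i\leq s$, and $\zeta(f)$ vanishes on $W_\emptyset$, then $f$ is negligible in $B\otimes A$;
\item let $\varphi\colon IS'\to\bigoplus_iH^0(\cO_{W_\emptyset}(i))$ be $\Bbbk$-linear of degree $-j$, with $\varphi(f'f)=\zeta(f')\varphi(f)$ for $f'\in S'$. If $2\leq j\leq s$, then $\varphi$ is negligible. If $j=1$, then $g^N\varphi=\sum_xv_x\,\zeta\circ\partial_x$ for some $v_x\in A$.
\end{enumerate}
The adjugate matrix gives (a). For (b), let $u$ be a generator. By \eqref{eq:close}, $g\zeta(f'u)$ vanishes on $W_\emptyset$ for all $f'$ of degree $d_0$, and we apply (a). For (c), we may assume $i\geq d_0$ after multiplying by a power of $z_1$. Then $\zeta(f)\in(M)$, so $g\zeta(f)\in(\zeta(I))$. Applying the adjugate substitution gives $g^{i+1}f\in IS'_A$.

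For (d), use (a) to choose a linear map $\varphi_0\colon(IS')_{d_0+j}\to(S'_A)_{d_0}$ with $\zeta\circ\varphi_0=g^{d_0}\varphi$. By (c), $g^N\varphi_0$ respects the linear syzygies modulo $I$. Since $IS'$ is $d_0$-regular, it defines a homomorphism $(IS')_{\geq d_0+j}\to B\otimes A$. This extends to $IS'$, because $B$ has depth at least two. Hence it is zero if $j\geq2$, and a combination of the $\partial_x$ if $j=1$. By (b), after multiplying by a further $g^N$, the required equality holds in degree $d_0+j$, and both of its sides are linear over $S'$ through $\zeta$. By (a), their difference is annihilated by $g^{d_0+j}$.

\textbf{Step 2. Infinitesimal neighbourhoods.} Let $W_J^{(j)}\subseteq W_J$ be defined by the $j$-th power of the ideal $\mathfrak t=(t_l\mid l\in J)$. The $t_l$ form a regular sequence. So $\mathfrak t^j\cO_{W_J}/\mathfrak t^{j+1}\cO_{W_J}$ is a direct sum of copies of $\cO_{W_\emptyset}(-j)$, indexed by the terms of degree $j$ in the $t_l$. Induction on the order in the $t_l$ gives:
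\begin{itemize}
\item[(e)] if $f$ is an $A$-linear combination of $\cN_{J,i}$, $i\leq s$, and $\eta(f)$ or $\xi(f)$ vanishes on $W_J^{(j)}$, then the coefficients in $f$ of the terms of order less than $j$ are negligible;
\item[(f)] if an $A$-linear combination of $\cN_d$ vanishes on $W^{(d+1)}$, then $\kappa$ annihilates its coefficients.
\end{itemize}
For (e) we use (c) at each order. For (f) we use that the $i$-th factor of $\kappa$ annihilates every relation among $\cN_{\emptyset,i}$ on $W_\emptyset$. This is Cramer's rule, after multiplication by $z_1^{d_0-i}$ if $i<d_0$.

\textbf{Step 3. The ideal $\xi(I)$ is negligible on $W^{(s+1)}$.} On $W_{\{j\}}^{(2)}$, the sections $g^{d_0+1}\eta(f)$, $f\in IS'$, are divisible by $t_j$. By (d),
\[
g^N\eta(f)=t_j\sum_xv_x\eta(\partial_xf)\quad\text{on }W_{\{j\}}^{(2)}.
\]
By Cramer's rule, $a_j\eta(f_x)$ equals on $W_{\{j\}}$ a combination of $\eta(\cN_{\{j\},d_0})$ in which $\eta(t_jf_x/x)$ has coefficient $a_{jx}$. The non-zero derivatives of $f_x$ in the sum above are distinct terms outside $IS'$. Comparing the two expressions by (e), we find that $g^Na_{jx}-a_jv_x$ is negligible. So $a_j\eta(f)-t_j\sum_xa_{jx}\eta(\partial_xf)$ is negligible on $W^{(2)}_{\{j\}}$. For homogeneous $f$, Taylor's formula shows that $\xi(f)$ is a multiple of this section there. As this holds for every $j$, $\xi(f)$ is negligible on $W^{(2)}$.

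Now suppose that $g^N\xi(IS')$ vanishes on $W^{(j)}$, with $2\leq j\leq s$. Each component of its image in $\mathfrak t^j\cO_W/\mathfrak t^{j+1}\cO_W$ is a map as in (d), with $\zeta=\delta\eta$, and is therefore negligible. By induction, $g^N\xi(IS)$ vanishes on $W^{(s+1)}$. We keep this value of $N$ in the next two steps.

\textbf{Step 4. The torsion relation.} For $f\in I$ homogeneous, let $\phi(f)$ be the function $\kappa g^{2N}\xi(f)/t_1^{\deg f}$ on the open subset $t_1\neq0$ of $W$. The map $\phi$ is $R$-linear when $R$ acts through $\xi/t_1$.

The module $H^0(\cO_W(d))$ has rank $|\cN_d|+1$. So for any two of its elements $q,q'$, Cramer's rule expresses $\det(\cN_d,q)\,q'-\det(\cN_d,q')\,q$ as a combination of $\cN_d$. If $q$ and $q'$ vanish on $W^{(d+1)}$, this combination is annihilated by $\kappa$, by (f). Hence
\begin{equation}\label{eq:sym}
D(f)\phi(f')=D(f')\phi(f)\qquad(\deg f,\deg f'\leq d).
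\end{equation}
Therefore $y_{u_0}\cdots y_{u_k}\mapsto D(u_1)\cdots D(u_k)\phi(u_0)$ does not depend on the order of the factors. Its $R$-linear extension annihilates the defining relations of $\cS$, as we see by placing them in the argument of $\phi$. So it is defined on $\cS_{k+1}$, and by \eqref{eq:sym} it sends $y_u\theta$ to $\Theta\phi(u)$. Lemma \ref{lem:torsion} gives $\Theta\phi(u)=0$. Since $t_1$ is a non-zero-divisor on $W$, we conclude that $\kappa g^{2N}\Theta\,\xi(f)$ vanishes on $W$ for all $f\in IS$.

\textbf{Step 5. Cancelling $\xi(f)$.} Let $\mathfrak a\subseteq A$ be the annihilator of $\kappa g^{2N}\Theta$, and extend scalars to $A/\mathfrak a$. By Step 4, $\xi((IS)_s)$ now vanishes in $H^0(\cO_W(s))$. This module is free of rank $l+1$, where $l=|\cN_s|$, and is generated by $S_s$ because $s\geq r$.

Let $Y$ be the $(l+1)\times l$ matrix whose columns are the sections $\xi(\cN_s)$. Since $\det\xi$ divides $g$, the cokernel of $Y$ is annihilated by $g^s$. Its kernel is negligible by (e), applied over $A/\mathfrak a$. Let $h$ be a power of $g$, with exponent $s^{O(1)}$, that annihilates both. There is a matrix $Y'$ with $YY'=h\,\mathrm{Id}_{l+1}$. Then $Y(Y'Y-h\,\mathrm{Id}_l)=0$, so $hY'Y=h^2\,\mathrm{Id}_l$. Taking traces gives $(l+1)h^2=lh^2$. Thus $h^2\in\mathfrak a$, which is the statement.
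\end{proof}

\begin{theorem}\label{thm:ideal}
There is $\varepsilon>0$ with the following property. For every large $n$ there is a Hilbert polynomial $p(z)$ of subschemes of $\PP^n$, with Gotzmann number $r$, such that over every field and for every $s\geq r$, the saturated ideal of the Hilbert scheme in the Pl\"ucker space of $\Gr_s$ has a minimal generator of degree greater than $2^{\varepsilon n}$.
\end{theorem}
\begin{proof}
Expand the element of Proposition \ref{prop:lift} in the basis of $\Lambda$ over $\Lambda_0$:
\[
\kappa g^N\Theta=\sum_iG_iT^i,\qquad G_i\in\Sym^k(E_d)\otimes\cP .
\]
Given a based point over $A$, we apply the proposition over the free $A$-algebra $A\otimes_{\Lambda_0}\Lambda$. This shows that every $G_i$ vanishes at all based points.

Each $G_i$ has degree $s^{O(1)}$ in the spaces $E_{J,d_0}$. Indeed, $k$, $\nu$, $e$, $d_0$ and $|\cN_{\{j\},d_0}|$ are at most $s$, and reduction modulo $\Phi$ does not increase the degree if $T$ is given weight $s$. The spaces $E_{\emptyset,i'}$ with $i'>d_0$ occur only in $\kappa$, once each. So Lemma \ref{lem:absorb} applies to every $G_i$.

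Since $\ev(\eta)$ is a non-zero scalar, we have $\ev(a_j)\neq0$ and $\ev(a_{jx})=0$. Hence $\ev(\kappa g^N)\neq0$, and $\ev(\xi)$ multiplies the variables of $S'$ by a non-zero scalar. The four monomials of $\theta$ have the same weight. Therefore $\sum_i\ev(T)^i(\psi_d\otimes\ev)(G_i)$ is a non-zero multiple of $\theta$, and $\theta\in\psi_s(\mathfrak D)$.

By Lemmas \ref{lem:psi} and \ref{lem:large}, $\mathfrak D$ is not generated in degrees at most $k-11=2^{c+1}-2$. As $n\leq3\nu+1=O(c)$, the theorem follows.
\end{proof}

\begin{corollary}
No polynomial in $n$ bounds the degrees of the generators of the saturated ideals of Hilbert schemes of $\PP^n$, either for $s=r$ or for $s\gg0$. In particular, the equations of \cite{HS}, \cite{BLMR} and \cite{ER}, together with the Pl\"ucker relations, do not generate the saturated ideal in general.
\end{corollary}

\section{Conclusions}

The least degree in which all Quot schemes of $\cO^m_{\PP^n}$ are defined, as subschemes of their Pl\"ucker spaces, is three for $s=r$ and two for $s>r$ (Theorem \ref{thm:cubics}). The equations are explicit and do not depend on the characteristic. Passing to the saturated ideal can require generators of degree exponential in $n$, and increasing $s$ does not help (Theorem \ref{thm:ideal}).

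Two questions are not answered here. Our examples parametrize subschemes of large dimension, so we do not know whether the saturated ideal of a Hilbert scheme of points is generated by quadrics. Nor have we determined the least degree of equations for the locus of $\ell$-regular kernels in $\Gr_\ell$ when $\ell<r$.

\end{document}
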